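# A Short Proof of the Square-Root Penalty for Common-Message Broadcast Channels with Stop Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trillingsgaard, Yang, Durisi, and Popovski (2018) gave second-order bounds on the number of messages that a variable-length stop-feedback code can deliver to $K$ decoders over a discrete memoryless broadcast channel. We give a short proof of their theorem, with the same constants and for every error probability in $(0,1)$. The only probabilistic estimates are the inequalities of Markov and Chebyshev and the ordinary central limit theorem. The converse splits the average blocklength according to which decoders are correct, so that each error constraint enters linearly and no optimization over conditional error probabilities arises. The proof also works under a weaker hypothesis on the channel.

## I. Introduction

Suppose that one message must reach $K$ decoders, which observe a shared input through discrete memoryless channels $W_1,\dots,W_K$. Writing $I_k(P)$ for the mutual information of $W_k$ under the input distribution $P$, the capacity is

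$$C=\max_P\min_k I_k(P). \tag{1}$$

For codes of fixed length, Polyanskiy [3] determined the square-root term in the logarithm of the largest code size. With a single decoder, this term disappears if the decoder may end the transmission with a stop signal. Indeed, let $M^*_{\rm sf}(\ell,\epsilon)$ be the largest size of a variable-length stop-feedback (VLSF) code with average blocklength $\ell$ and error probability $\epsilon$. Polyanskiy, Poor, and Verdú [4] proved that, for $K=1$,

$$\log M^*_{\rm sf}(\ell,\epsilon)=\frac{C\ell}{1-\epsilon}+O(\log\ell). \tag{2}$$

With several decoders, the encoder must wait for the slowest one, and the square-root term returns. Trillingsgaard *et al.* showed this first for a class of two-user channels and small $\epsilon$ [2]. Their general result [1, Th. 5] is

$$\frac{C\ell}{1-\epsilon}-\sqrt{\frac{V\ell}{1-\epsilon}}\,\Xi_{\rm a}+o(\sqrt\ell)\;\le\;\log M^*_{\rm sf}(\ell,\epsilon)\;\le\;\frac{C\ell}{1-\epsilon}-\sqrt{\frac{V\ell}{1-\epsilon}}\,\Xi_{\rm c}+o(\sqrt\ell), \tag{3}$$

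where the constants $V$, $\Xi_{\rm a}$, and $\Xi_{\rm c}$ are defined below.

We know of no proof of (3) other than the one in [1]. Its converse applies the meta-converse to a channel with variable-length outputs, bounds the cardinality of an auxiliary variable, and removes a running maximum by a change of measure. It then treats $K+2$ time intervals with the Hoeffding and Berry–Esseen inequalities. Finally, it solves to second order an optimization over distributions of conditional error probabilities in $[0,1]^K$. The achievability part is deduced from a finer result on nonstationary inputs, which uses a multivariate Berry–Esseen theorem.

*Contribution:* We prove (3) without these steps and without invoking any result of [1]. The converse is organized around the random set $\mathcal D$ of decoders that are correct.

- A decoder that is correct by time $t$ has decoded a code of fixed length $t$. Hence information densities are needed only at deterministic times.
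- The hypothesis of [1] yields a probability vector $\mu$ on the decoders such that serving a nonempty proper subset $\mathcal S$ takes strictly more than the fraction $\mu(\mathcal S)$ of the time needed to serve everyone. The error constraints are used once, in the form $\mathbb E[\mu(\mathcal D)]\ge1-\epsilon$.
- Given the message and the common randomness, the decoders are independent. If all are correct with probability $p$, then some but not all are correct with probability at least $p(1-p)$. The extra time spent on this event outweighs what the decoders can gain by giving up on unfavorable noise.

The argument establishes (3) for more channels than [1, Th. 5] does (see Section IV). We do not revisit the nonasymptotic bounds of [1] or its refinement for nonstationary inputs [1, Th. 8].

Several ingredients are borrowed. Our random code is a truncated version of the one in [1], which combines the perturbed constant composition of [3] with the threshold decoder and time-zero stopping of [4]. Summing tail probabilities of the blocklength, and bounding $I_k$ by its tangent in the Gaussian regime, also follow [1]. The fixed-length step is the Verdú–Han argument [5] with an auxiliary output measure built from types, as in [6]; a type-dependent information density at each time $t$ appears in [2]. For a single decoder, Östman [7] applies fixed-length converses to the prefixes of a stop-feedback code, and Yavas [8] obtains a penalty of the form $p(1-p)$ by a different method based on Rényi entropy.

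*Notation:* Logarithms are natural, $\mathcal K=\{1,\dots,K\}$, and $\Phi$ is the standard Gaussian distribution function. The set $\mathbb R_0^{\mathcal X}$ consists of the real vectors indexed by $\mathcal X$ whose entries sum to zero. For a probability vector $\mu$ on $\mathcal K$, we write $\mu(\mathcal S)=\sum_{k\in\mathcal S}\mu_k$. The letter $c$ stands for constants that depend only on the channel and may differ from line to line. A $t$-type is the empirical distribution of a word in $\mathcal X^t$. There are at most $(t+1)^{|\mathcal X|}$ of them, and if $P$ is a $t$-type, then a word drawn from the product distribution $P^t$ has type $P$ with probability at least $(t+1)^{-|\mathcal X|}$ [9, Sec. 11.1].

## II. System Model

The model and the standing assumptions are those of [1]. The alphabets $\mathcal X$ and $\mathcal Y_1,\dots,\mathcal Y_K$ are finite. The channel is memoryless, with transition probabilities

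$$\prod_k W_k(y_k|x). \tag{4}$$

We discard output letters that never occur and denote by $PW_k$ the output distribution induced by $P$. The information density is

$$i_{P,k}(x^t;y^t)=\sum_{j=1}^t\log\frac{W_k(y_j|x_j)}{PW_k(y_j)}.$$

For $(X,Y)\sim P\times W_k$, let $V_k(P)=\mathbb E\big[\operatorname{Var}[i_{P,k}(X;Y)\mid X]\big]$. The maximizer $P^*$ in (1) is assumed to be unique and to satisfy:

1. $I_k(P^*)=C$ for all $k$;
2. $V_k:=V_k(P^*)>0$ for all $k$;
3. $P^*(x)>0$ for all $x$.

In particular, $C>0$. Put $V=(\prod_kV_k)^{1/K}$ and $\varrho_k=\sqrt{V_k/V}$, and define

$$d_k(x)=D\big(W_k(\cdot|x)\,\|\,P^*W_k\big),\qquad \nabla I_k(\mathbf v)=\sum_xv_x\,d_k(x).$$

For nonempty $\mathcal S\subseteq\mathcal K$, let $C_{\mathcal S}=\max_P\min_{k\in\mathcal S}I_k(P)$, and write $C_k=C_{\{k\}}$. Thus $C_{\mathcal S}\ge C_{\mathcal K}=C$.

**Definition 1.** In an $(\ell,M,\epsilon)$-VLSF code, the message $J$ is uniform on $\{1,\dots,M\}$. All terminals share a random variable $U$ that is independent of $J$ and takes at most $K+1$ values. The input at time $t$ is $X_t=f_t(U,J)$. Decoder $k$ has a stopping time $\tau_k\in\{0,1,\dots\}$ for the filtration $\sigma(U,Y_k^t)$ and an estimate $\hat J_k$ that is a function of $(U,Y_k^{\tau_k})$. With $T=\max_k\tau_k$, the code must satisfy

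$$\mathbb E[T]\le\ell,\qquad \mathbb P[\hat J_k\ne J]\le\epsilon\quad\text{for all }k.$$

The largest $M$ for which such a code exists is $M^*_{\rm sf}(\ell,\epsilon)$.

Since $X_t$ is defined for every $t$, we may let the channel keep running after time $T$. We take $K\ge2$ throughout. (For $K=1$, both constants $\Xi_{\rm a}$ and $\Xi_{\rm c}$ vanish, Appendix I applies unchanged, and the converse is the bound $\log M^*_{\rm sf}\le(C\ell+\log2)/(1-\epsilon)$ of [4, Th. 4].)

The following facts are standard.

**Lemma 1.** Let $P$ be an input distribution.

a) We have $I_k(P)\le C+\nabla I_k(P-P^*)=\sum_xP(x)d_k(x)$, and the gap in this inequality is $O(\|P-P^*\|^2)$.

b) Under $P\times W_k$, we have $\mathbb E[i_{P,k}(X;Y)^2]\le c$. In particular, $V_k(P)\le c$.

c) If a word $x^t$ of type $P$ is sent, the variables $i_{P,k}(x^t;Y_k^t)$, $k\in\mathcal K$, are independent, with means $tI_k(P)$ and variances $tV_k(P)$. Their laws depend only on $t$ and $P$. Along any sequence of words with $n\to\infty$, $t/n\to1$, and $P\to P^*$,

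$$\sup_z\left|\,\mathbb P\big[i_{P,k}(x^t;Y_k^t)\ge z\big]-\Phi\!\left(\frac{tI_k(P)-z}{\varrho_k\sqrt{Vn}}\right)\right|\to0 .$$

d) There is a probability vector $\lambda$ on $\mathcal K$ with $\sum_k\lambda_kd_k(x)=C$ for all $x$.

*Proof:* See Appendix II. ∎

## III. Main Results

We first define the constants in (3). For $\mathbf v\in\mathbb R_0^{\mathcal X}$ and $w\in\mathbb R$, let

$$F_{\mathbf v}(w)=\prod_k\Phi\!\left(\frac{w+\nabla I_k(\mathbf v)}{\varrho_k}\right),\qquad G(w)=\sup_{\mathbf v}F_{\mathbf v}(w). \tag{5}$$

Denoting by $\xi(F)$ the mean of a distribution function $F$, set

$$\Xi_{\rm a}=\inf_{\mathbf v}\xi(F_{\mathbf v}),\qquad \Xi_{\rm c}=\xi(G). \tag{6}$$

These are the constants of [1]. Indeed, $F_{-\mathbf v}$ is the distribution function of $\max_k\{\nabla I_k(\mathbf v)+\varrho_kZ_k\}$ for independent standard Gaussians $Z_k$, and $G$ is the distribution function of the variable called $\max_kH_k$ in [1]. The definitions in [1] presuppose that the extrema in (5) and (6) are attained. Our proof of (3) does not need this.

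**Lemma 2.** The function $G$ is a continuous distribution function with finite mean, and $0\le\Xi_{\rm c}\le\Xi_{\rm a}<\infty$. If the supremum in (5) is attained for some $w$, then $\Xi_{\rm c}>0$.

*Proof:* See Appendix II. ∎

Both bounds below concern codes with about $e^{Cn}$ messages, where $n$ is a large integer. We measure time from $n$ in units of $s$, and put

$$s=\frac{\sqrt{Vn}}{C},\qquad t_w=\lfloor n+ws\rfloor,\qquad \ell_n(\Xi)=(1-\epsilon)(n+s\,\Xi).$$

The central limit theorem is used in a window $|w|\le L$, where $L$ stays fixed as $n\to\infty$. Accordingly, let

$$\xi_L(F)=L-\int_{-L}^LF(w)\,dw .$$

This is the mean of a variable with distribution function $F$ after clipping to $[-L,L]$. Hence $|\xi_L(F)|\le L$, and $\xi_L(F)\to\xi(F)$ as $L\to\infty$.

### A. Achievability Bound

**Theorem 3.** Let $\epsilon\in(0,1)$ and $\Xi>\Xi_{\rm a}$. For all sufficiently large $n$,

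$$\log M^*_{\rm sf}(\ell_n(\Xi),\epsilon)\ge Cn-n^{1/3}.$$

*Proof:* See Appendix I. ∎

### B. Converse Bound

The converse requires a probability vector $\mu$ on $\mathcal K$ such that

$$\mu(\mathcal S)<\frac{C}{C_{\mathcal S}}\qquad\text{for all }\ \emptyset\ne\mathcal S\subsetneq\mathcal K. \tag{7}$$

The ratio $C/C_{\mathcal S}$ is the time needed to serve $\mathcal S$, relative to the time needed to serve $\mathcal K$. In the language of cooperative games, (7) says that $\mu$ satisfies the core inequalities of this cost function strictly.

**Theorem 4.** Suppose that (7) holds for some $\mu$. Let $\epsilon\in(0,1)$ and $\Xi<\Xi_{\rm c}$. For all sufficiently large $n$,

$$\log M^*_{\rm sf}(\ell_n(\Xi),\epsilon)<Cn+n^{1/3}.$$

*Proof:* Take any code with $\log M\ge Cn+n^{1/3}$ and error probabilities at most $\epsilon$. We must show that $\mathbb E[T]>\ell_n(\Xi)$. Fix $L>0$. All estimates below hold for large $n$, uniformly over such codes.

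Let $\mathcal D=\{k:\hat J_k=J\}$. For an integer $t\ge1$, let $\imath_k(t)=i_{P,k}(X^t;Y_k^t)$, where $P$ is the type of $X^t$, and put $\imath_k(0)=0$. For real $t\ge0$ and nonempty $\mathcal S$, define the event

$$A_{\mathcal S}(t)=\big\{\imath_k(\lfloor t\rfloor)\ge Cn\ \text{ for all }k\in\mathcal S\big\}.$$

*Step 1 (a fixed-length bound):* We claim that, for $0\le t\le2n$,

$$\mathbb P[\mathcal D=\mathcal S,\,T\le t]\le\mathbb P[\mathcal D=\mathcal S,\,A_{\mathcal S}(t)]+\frac1n. \tag{8}$$

We may assume that $t$ is an integer. For $t=0$ the left-hand side is at most $1/M$, so let $t\ge1$. Fix $k$ and condition on $U=u$. Let $B_j\subseteq\mathcal Y_k^t$ be the set of outputs on which decoder $k$ has stopped by time $t$ with estimate $j$. These sets are disjoint. Let $R=\sum_P(PW_k)^t$, the sum being over all $t$-types. If $\imath_k(t)<Cn$, then $W_k^t(Y_k^t|X^t)\le e^{Cn}R(Y_k^t)$. Therefore

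$$\mathbb P\big[\tau_k\le t,\ \hat J_k=J,\ \imath_k(t)<Cn\,\big|\,U=u\big]\le\frac{e^{Cn}}M\sum_jR(B_j)\le(2n+1)^{|\mathcal X|}e^{-n^{1/3}}.$$

Averaging over $u$ and summing over $k\in\mathcal S$ gives (8).

*Step 2 (early stopping):* Whatever the type $P$ of the input, some $k\in\mathcal S$ has $I_k(P)\le C_{\mathcal S}$. Apply Chebyshev's inequality to this $k$, conditionally on the input. By Lemma 1b), Lemma 1c), and (8),

$$\mathbb P[\mathcal D=\mathcal S,\,T\le t]\le\frac{cn}{(Cn-C_{\mathcal S}t)^2}+\frac1n,\qquad 0\le t<\frac{Cn}{C_{\mathcal S}}. \tag{9}$$

By (7), there is a $\delta>0$ such that $\mu(\mathcal S)+\delta<C/C_{\mathcal S}$ for all nonempty proper $\mathcal S$. At $t=(\mu(\mathcal S)+\delta)n$, the right-hand side of (9) is at most $c/n$. Hence

$$\mathbb E\big[T\,\mathbb 1\{\mathcal D=\mathcal S\}\big]\ge(\mu(\mathcal S)+\delta)\,n\,\mathbb P[\mathcal D=\mathcal S]-c,\qquad\emptyset\ne\mathcal S\subsetneq\mathcal K. \tag{10}$$

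For $\mathcal S=\mathcal K$, integrating (9) and using $n=C^2s^2/V$ gives

$$\int_0^{n-Ls}\mathbb P[\mathcal D=\mathcal K,\,T\le t]\,dt\le\frac{cs}L+1. \tag{11}$$

*Step 3 (the Gaussian window):* For $|w|\le L$ and $t=t_w$, let $G_n(w)$ be the maximum, over all words $x^t$, of the probability of $A_{\mathcal K}(t)$ when $x^t$ is sent. This quantity does not depend on the code. We claim that

$$\limsup_{n\to\infty}G_n(w)\le G(w). \tag{12}$$

Pass to a subsequence that attains the limit superior and along which the type $P$ of a maximizing word converges. If the limit is not $P^*$, then $\lim I_k(P)<C$ for some $k$, because $P^*$ is unique. Chebyshev's inequality then gives $G_n(w)\to0$. If the limit is $P^*$, put $\mathbf v=t(P-P^*)/\sqrt{Vn}$. By Lemma 1a),

$$tI_k(P)-Cn\le\sqrt{Vn}\,\big(w+\nabla I_k(\mathbf v)\big).$$

Lemma 1c) now gives $G_n(w)\le F_{\mathbf v}(w)+o(1)\le G(w)+o(1)$, which proves (12).

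*Step 4 (independence of the decoders):* Condition on $(U,J)$. The input is then deterministic, so by (4) the events $\{k\in\mathcal D\}$ are independent. Let $p$ and $r$ be the conditional probabilities of $\{\mathcal D=\mathcal K\}$ and $\{\emptyset\ne\mathcal D\ne\mathcal K\}$. Let $a$ be the conditional probability that decoder $1$ is correct, and $b$ the conditional probability that all other decoders are correct. Then $p=ab$. Since $a,b\ge p$ and $a+b\le1+ab$,

$$r\ge a(1-b)+b(1-a)\ge p(2-a-b)\ge p(1-p).$$

The minimum of two numbers is at most any weighted average of them, so

$$\mathbb P[\mathcal D=\mathcal K,\,A_{\mathcal K}(t_w)\mid U,J]\le\min\{G_n(w),p\}\le p\,G_n(w)+(1-p)\,p\le p\,G_n(w)+r .$$

Put $\bar p=\mathbb P[\mathcal D=\mathcal K]$ and $\bar r=\mathbb P[\emptyset\ne\mathcal D\ne\mathcal K]$. Averaging over $(U,J)$ and using (8), we obtain

$$\mathbb P[\mathcal D=\mathcal K,\,T\le n+ws]\le\bar p\,G_n(w)+\bar r+\frac1n,\qquad|w|\le L. \tag{13}$$

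*Step 5 (summation):* Let $N=n+s\,\xi_L(G)$. By (12) and Fatou's lemma applied to $1-G_n$, we have $\int_{-L}^LG_n\le\int_{-L}^LG+o(1)$. Thus (11) and (13) yield

$$\begin{aligned}
\mathbb E\big[T\,\mathbb 1\{\mathcal D=\mathcal K\}\big]&\ge\int_0^{n+Ls}\big(\bar p-\mathbb P[\mathcal D=\mathcal K,\,T\le t]\big)\,dt\\
&\ge\bar pN-2Ls\,\bar r-\frac{cs}L-o(s).
\end{aligned} \tag{14}$$

For large $n$ we have $\delta n\ge3Ls$ and $0<N\le n+Ls$, and therefore

$$(\mu(\mathcal S)+\delta)\,n\ge\mu(\mathcal S)N+2Ls .$$

Now add (10), for all nonempty proper $\mathcal S$, to (14). The terms $2Ls\,\bar r$ cancel, leaving

$$\mathbb E[T]\ge N\,\mathbb E[\mu(\mathcal D)]-\frac{cs}L-o(s).$$

The error constraints give $\mathbb E[\mu(\mathcal D)]=\sum_k\mu_k\,\mathbb P[\hat J_k=J]\ge1-\epsilon$. Consequently,

$$\mathbb E[T]\ge(1-\epsilon)\big(n+s\,\xi_L(G)\big)-\frac{cs}L-o(s).$$

Since $\xi_L(G)\to\Xi_{\rm c}>\Xi$ as $L\to\infty$, we can fix $L$ so that the right-hand side exceeds $\ell_n(\Xi)$ for all large $n$. ∎

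### C. Asymptotic Expansion

Case 1 of the next theorem is [1, Th. 5].

**Theorem 5.** For every $\epsilon\in(0,1)$, the lower bound in (3) holds. The upper bound holds whenever some $\mu$ satisfies (7). In particular, it holds in each of the following cases.

1. With the decoders ordered so that $C_1\ge\dots\ge C_K$,
$$\frac1{C_i}+\frac i{C_K}>\frac iC,\qquad i=1,\dots,K-1. \tag{15}$$
2. $W_k(\cdot|x)\ne P^*W_k$ for all $k$ and $x$.

*Proof:* Fix $\Xi$. For large $\ell$, choose $n$ with $\ell_n(\Xi)\le\ell<\ell_{n+1}(\Xi)$. Then $n+s\,\Xi=\ell/(1-\epsilon)+O(1)$, so

$$Cn=\frac{C\ell}{1-\epsilon}-\sqrt{\frac{V\ell}{1-\epsilon}}\,\Xi+O(1).$$

The function $M^*_{\rm sf}$ is nondecreasing in $\ell$. Theorem 3 at $n$, with $\Xi\downarrow\Xi_{\rm a}$, therefore gives the lower bound. Theorem 4 at $n+1$, with $\Xi\uparrow\Xi_{\rm c}$, gives the upper bound. It remains to find $\mu$ in the two cases.

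*Case 1:* Condition (15) says that there is a $\theta$ with

$$1-\frac C{C_K}<\theta<\min_{i<K}\frac C{iC_i}.$$

In particular, $\theta>0$ and $(K-1)\theta<1$. Take $\mu_k=\theta$ for $k<K$ and $\mu_K=1-(K-1)\theta$. Let $i$ be the largest element of a nonempty proper subset $\mathcal S$. If $i<K$, then $\mu(\mathcal S)\le i\theta<C/C_i$. If $i=K$, then $\mu(\mathcal S)\le1-\theta<C/C_K$. Since $C_{\mathcal S}\le C_i$, condition (7) follows.

*Case 2:* Here all $d_k(x)$ are positive. By Lemma 1a) and 1d),

$$\lambda(\mathcal S)\,C_{\mathcal S}\le\max_x\sum_{k\in\mathcal S}\lambda_kd_k(x)\le C,$$

and the last inequality is strict unless $\lambda(\mathcal S)=1$. Thus each $\mathcal S$ satisfies $\lambda(\mathcal S)<C/C_{\mathcal S}$ or $C/C_{\mathcal S}=1$. Any probability vector $\mu$ with positive entries that is close enough to $\lambda$ satisfies (7). ∎

## IV. Example

Let each $W_k$ be either the Z-channel with rows $(1,0)$ and $(\tfrac12,\tfrac12)$ or the same channel with its inputs exchanged, and let both kinds occur. By symmetry and strict concavity, $P^*$ is uniform, and the assumptions of Section II hold. We have $C=\frac34\log\frac43$ and $C_k=\log\frac54$.

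Condition (15) reduces to $K/(K-1)>C_k/C\approx1.0342$, which holds only for $K\le30$. On the other hand, $P^*W_k=(\tfrac34,\tfrac14)$ differs from both rows, so Case 2 of Theorem 5 gives (3) for every $K$. The two kinds of decoder have opposite nonzero derivatives $\nabla I_k$ on the line $\mathbb R_0^{\mathcal X}$. The supremum in (5) is therefore attained, and $\Xi_{\rm c}>0$ by Lemma 2.

## V. Conclusion

The second-order bounds of [1] follow from fixed-length estimates and one inequality that expresses the independence of the decoders. The role of hypothesis (15) is only to supply the weights in (7), and such weights also exist whenever no row of any $W_k$ equals $P^*W_k$. Our argument does not narrow the gap between $\Xi_{\rm a}$ and $\Xi_{\rm c}$.

## Appendix I: Proof of Theorem 3

Fix $\mathbf v$ with $\xi(F_{\mathbf v})<\Xi$, and fix $L\ge4\max_k|\nabla I_k(\mathbf v)|+2$. Let $m=t_{-L}$. By rounding, choose an $m$-type $P=P^*+\sqrt{V/n}\,\mathbf v+O(1/n)$. For large $n$ it has full support, and Lemma 1a) gives

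$$I_k(P)=C+\sqrt{V/n}\,\nabla I_k(\mathbf v)+O(1/n). \tag{16}$$

*Step 1 (the code):* Draw $M=\lceil e^{Cn-n^{1/3}}\rceil$ independent codewords of length $2n$. Each is drawn from $P^{2n}$ conditioned on its first $m$ letters having type $P$. Decoder $k$ stops at the first $t\le2n$ at which some codeword $x^{2n}$ satisfies $i_{P,k}(x^t;Y_k^t)\ge Cn$, and outputs the smallest index of such a codeword. If there is no such $t$, it stops at time $2n$ and outputs $1$.

*Step 2 (average blocklength):* Let $S_k(t)=i_{P,k}(X^t;Y_k^t)$ be the information density of the transmitted codeword. For $-L\le w\le n/s$, we have

$$\mathbb P[T>n+ws]\le\pi_n(w):=\mathbb P\Big[\min_kS_k(t_w)<Cn\Big].$$

By Lemma 1c), the conditional law of $(S_k(m))_{k\in\mathcal K}$ is the same product law for every value of $X^m$. The later increments of $S_k$ are i.i.d. with mean $I_k(P)$ and are independent of $S_k(m)$. Hence $\operatorname{Var}[S_k(t_w)]\le cn$ by Lemma 1b). By (16), uniformly in $w$,

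$$\mathbb E[S_k(t_w)]-Cn=\sqrt{Vn}\,\Big(w+\frac{t_w}n\,\nabla I_k(\mathbf v)\Big)+O(1). \tag{17}$$

For fixed $w\in[-L,L]$, the difference $S_k(t_w)-S_k(m)$ has variance $O(\sqrt n)=o(n)$. By Lemma 1c) at time $m$ and by (17), the vector with entries $(S_k(t_w)-Cn)/\sqrt{Vn}$ converges in law to the vector with entries $w+\nabla I_k(\mathbf v)+\varrho_kZ_k$. Thus $\pi_n(w)\to1-F_{\mathbf v}(w)$.

For $L\le w\le n/s$ and large $n$, the right-hand side of (17) is at least $w\sqrt{Vn}/2$, by the choice of $L$ and because $t_w\le2n$. Chebyshev's inequality and a union bound over $k$ give $\pi_n(w)\le c/w^2$.

Using bounded convergence on $[-L,L]$, we conclude that

$$\mathbb E[T]\le n-Ls+s\int_{-L}^{n/s}\pi_n(w)\,dw\le n+s\Big(\xi_L(F_{\mathbf v})+\frac cL\Big)+o(s). \tag{18}$$

*Step 3 (error probability):* Decoder $k$ errs only if $S_k(2n)<Cn$ or some other codeword reaches the threshold. The first event has probability at most $\pi_n(n/s)\le c/n$.

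Each other codeword is independent of $Y_k^{2n}$, and its law is at most $(m+1)^{|\mathcal X|}P^{2n}$. For $\bar X^t\sim P^t$ and any $y^t$, we have $\mathbb E[\exp i_{P,k}(\bar X^t;y^t)]=1$. By Markov's inequality and a union bound over times and codewords, the second event has probability at most

$$2n\,(M-1)\,(m+1)^{|\mathcal X|}e^{-Cn}\le2n\,(n+1)^{|\mathcal X|}e^{-n^{1/3}}.$$

Each decoder therefore errs with probability at most $\epsilon_n:=c/n$.

*Step 4 (common randomness):* With probability $\epsilon-\epsilon_n$, let all decoders stop at time $0$; otherwise use the code above. Each error probability is now at most $\epsilon$. Since $T\le2n$, the average blocklength is at most $(1-\epsilon)\mathbb E[T]+2n\epsilon_n$. If $L$ is so large that $\xi_L(F_{\mathbf v})+c/L<\Xi$ in (18), this is at most $\ell_n(\Xi)$ for all large $n$.

The resulting scheme is a mixture of finitely many deterministic codes. Minimize its average blocklength over the mixing weights, subject to the $K$ error constraints and to the weights summing to one. This is a feasible and bounded linear program with $K+1$ constraints besides nonnegativity. A basic optimal solution has at most $K+1$ nonzero weights, so $U$ needs at most $K+1$ values, as Definition 1 requires. ∎

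## Appendix II: Basic Lemmas

*Proof of Lemma 1:*

a) We have $I_k(P)=\sum_xP(x)d_k(x)-D(PW_k\|P^*W_k)$ and $\sum_xP^*(x)d_k(x)=C$. The divergence is nonnegative. It is at most $\sum_y(PW_k(y)-P^*W_k(y))^2/P^*W_k(y)$, which is $O(\|P-P^*\|^2)$.

b) The information density is the difference of the nonpositive numbers $\log W_k(Y|X)$ and $\log PW_k(Y)$, so its square is at most the sum of their squares. Since $z\log^2z\le1$ on $[0,1]$, each square has expectation at most $|\mathcal Y_k|$.

c) The first assertions follow from (4) and memorylessness. If $W_k(y|x)>0$, then $W_k(y|x)\le W_k(y|x)/PW_k(y)\le1/P(x)$. As $P\to P^*$, the independent summands of $i_{P,k}(x^t;Y_k^t)$ are thus uniformly bounded, and $tV_k(P)/(Vn)\to\varrho_k^2>0$. The Lindeberg central limit theorem applies. The distribution functions converge uniformly because $\Phi$ is continuous.

d) No $\mathbf v\in\mathbb R_0^{\mathcal X}$ makes all $\nabla I_k(\mathbf v)$ positive. Otherwise, by a), $P^*+\theta\mathbf v$ would be an input distribution with $\min_kI_k>C$ for small $\theta>0$. The subspace $\{(\nabla I_k(\mathbf v))_k:\mathbf v\in\mathbb R_0^{\mathcal X}\}$ is therefore disjoint from the open positive orthant, and a separating hyperplane gives a probability vector $\lambda$ orthogonal to it. Thus $\sum_k\lambda_kd_k(x)$ does not depend on $x$. Its average under $P^*$ is $C$. ∎

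*Proof of Lemma 2:* Let $\bar\varrho=\sum_k\lambda_k\varrho_k$ and $z_k=(w+\nabla I_k(\mathbf v))/\varrho_k$. Lemma 1d) gives $\sum_k\lambda_k\varrho_kz_k=w$, so $\min_kz_k\le w/\bar\varrho$. Since $K\ge2$, it follows that $F_{\mathbf v}(w)<\Phi(w/\bar\varrho)$. Hence, for every $\mathbf v$,

$$F_{\mathbf v}(w)\le G(w)\le\Phi(w/\bar\varrho). \tag{19}$$

The functions $F_{\mathbf v}$ are nondecreasing and share a Lipschitz constant, so $G$ is nondecreasing and continuous. By (19), it is a distribution function with finite mean, and $0\le\xi(G)\le\xi(F_{\mathbf v})<\infty$. If the supremum in (5) is attained at $w$, the second inequality in (19) is strict at $w$, and by continuity also near $w$. In that case $\xi(G)>0$. ∎
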